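\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[heightrounded=true,centering]{geometry}

\newcommand{\vep}{\varepsilon}
\newcommand{\holder}{\mathcal{C}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\nabtil}{\widetilde{\nabla}}
\newcommand{\Gamtil}{\widetilde{\Gamma}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Ric}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Continuous dependence without a gauge]{Continuous dependence for Ricci flow \\ without gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahuaud, Guenther, Isenberg and Mazzeo that Ricci flow in bounded geometry depends on its initial metric in a Lipschitz manner, with the same H\"older norm on both sides of the estimate. We compare the two flows directly, by applying a scalar Schauder estimate to a system which Kotschwar introduced to study uniqueness. No diffeomorphisms are constructed, and the estimate holds down to time zero. We then deduce convergence stability near rotationally symmetric asymptotically hyperbolic metrics.
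\end{abstract}

\maketitle

\section{Introduction}
Bahuaud, Guenther, Isenberg and Mazzeo \cite[Theorem 2.1]{BGIM} show that a small $\holder^{k,\alpha}$ perturbation of a complete metric of bounded geometry changes its Ricci flow at a later time by a comparable amount in $\holder^{k,\alpha}$. An earlier result for compact manifolds \cite{BGI} loses two derivatives. The argument in \cite{BGIM} starts from well-posedness of the Ricci-DeTurck flow, obtained from analytic semigroups and the sectoriality theorem of \cite{BGIMsec}. It improves the regularity of the gauged solutions, estimates the DeTurck diffeomorphisms, and pulls back. Finally it uses the harmonic map heat flow to choose a new gauge on each of a chain of short time intervals. The chain can be avoided by taking the given flow as a moving reference metric, as in the $\holder^0$ estimates for Ricci-DeTurck flow of Burkhardt-Guim \cite{BG} and Cai and Wang \cite{CW}. Pulling back remains delicate, however. It requires control of the diffeomorphisms in $\holder^{k+1,\alpha}$, and the smoothing bound for their generator in that norm has the nonintegrable size $1/t$.

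The purpose of this note is to prove the theorem without leaving the ungauged flow. The difference $h$ of two Ricci flows solves a heat equation, forced by one derivative of the DeTurck vector field $W$ of one flow relative to the other. Because of the contracted Bianchi identity, $W$ solves an ordinary differential equation containing only first derivatives of $h$. Thus the forcing is bounded by a time integral of the very norm of $h$ that we wish to estimate, and Gronwall's inequality finishes the proof. This pair of equations is due to Kotschwar \cite{Kot}, whose work is the closest to ours. He used it in an $L^2$ proof of uniqueness. Our observation is that it also closes in H\"older spaces, with no loss of derivatives.

Besides Shi's existence theorem and derivative estimates, the proof needs one linear fact, the Schauder estimate with H\"older norms in the space variables only. Let $0<\alpha<1$ and $0<T\leq\tau$. Let $a^{pq}$ be a continuous symmetric matrix on $\mathbb R^n\times[0,T]$ with $a\geq\Lambda^{-1}I$ and $\|a(t)\|_{\holder^{0,\alpha}}\leq\Lambda$ for each $t$. Then every smooth, compactly supported function $v$ on $\mathbb R^n\times[0,T]$ satisfies
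\begin{equation}\label{eqn:schauder}
\sup_{[0,T]}\|v\|_{\holder^{2,\alpha}}\leq C(n,\alpha,\Lambda,\tau)\Big(\|v(0)\|_{\holder^{2,\alpha}}+\sup_{[0,T]}\|\del_tv-a^{pq}\del_p\del_qv\|_{\holder^{0,\alpha}}\Big).
\end{equation}
Estimates of this type go back to Brandt \cite{Brandt}. For this form see \cite{Lorenzi, KP}, and compare \cite[Section 5.1]{Lunardi}.

Section 2 contains the proof of continuous dependence. In Section 3 we recover the application made in \cite{BGIM} to asymptotically hyperbolic metrics.

\section{Finite time Lipschitz dependence for Ricci flow}
Fix an integer $k\geq2$ and $\alpha\in(0,1)$, and write $\|\cdot\|_{j,\alpha}$ and $\|\cdot\|_j$ for the $\holder^{j,\alpha}$ and $\holder^j$ norms determined by $g_0$.

\begin{theorem}[Continuous dependence in H\"older spaces]\label{thm:main}
Let $(M,g_0)$ be complete with bounded geometry, let $g_0(t)$, $0\leq t<T_{\max}(g_0)$, be its maximal Ricci flow, and let $0<\tau<T_{\max}(g_0)$. There are constants $C_{\mathrm{init}},C_{\mathrm{fin}}>0$, depending only on $g_0$, $\tau$ and the fixed exponents, with the following property. Whenever
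\[
\|g_1-g_0\|_{k,\alpha}\leq C_{\mathrm{init}},
\]
there is a unique bounded curvature Ricci flow $g_1(t)$ on $[0,\tau]$ starting at $g_1$, and
\[
\|g_1(t)-g_0(t)\|_{k,\alpha}\leq C_{\mathrm{fin}}\|g_1-g_0\|_{k,\alpha},\qquad 0\leq t\leq\tau.
\]
\end{theorem}

This contains \cite[Theorem 2.1]{BGIM}, where the estimate is stated on $[\tau/2,\tau]$. We do not assume that $g_1$ is smooth, or that it lies in the little H\"older space.

\medskip

We proceed in two steps:
\begin{enumerate}
\item Proposition \ref{prop:apriori} proves the estimate for regular $g_1$, for as long as the two flows stay within a fixed distance of each other.
\item A continuity argument shows that they stay that close until time $\tau$, and approximation removes the regularity assumption.
\end{enumerate}

\subsection{A review of standard estimates}
We take $M$ connected and $g_0$ smooth. As in \cite[Section 2]{BGIMsec}, bounded geometry means that the injectivity radius exceeds some $2r_0>0$, and that $g_0$, $g_0^{-1}$ and their derivatives are uniformly bounded in all normal coordinate balls of radius $2r_0$. We use these bounds only up to order $k+2$, which is less than \cite{BGIMsec} requires for sectoriality on $\holder^{k,\alpha}$. The transition maps are then bounded in $\holder^{k+3}$. The norm of a tensor is the supremum over these charts of the Euclidean norms of its components, and the balls of radius $r_0$ give an equivalent norm. The usual product estimates hold, as do the interpolation inequalities
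\begin{equation}\label{eqn:interp}
\|u\|_{k-1,\alpha}^2\leq C\|u\|_{k-2,\alpha}\|u\|_{k,\alpha},\qquad
\|u\|_{k-1,\alpha}\leq\sigma\|u\|_{k,\alpha}+C_\sigma\|u\|_0\quad(\sigma>0).
\end{equation}

By a Ricci flow we mean a family of metrics which is continuous on $M\times[0,T]$, together with two space derivatives, and satisfies $\del_tg=-2\Rc(g)$. By Shi \cite{Shi}, a smooth complete metric of bounded curvature has a smooth Ricci flow on a maximal interval $[0,T_{\max})$. Its curvature is bounded on compact subintervals, and is unbounded on $[0,T_{\max})$ if $T_{\max}<\infty$.

Call a metric $g$ \emph{regular} if it is smooth and $\|g\|_{k+2}+\|g^{-1}\|_{k+2}<\infty$. For example, $g_0$ is regular. For the flow of such a metric, Shi's estimates with initial derivative bounds \cite[Theorem 3.29]{MT} give $|\nabla^j\Rm|\leq C$ for $j\leq k$ and $|\nabla^{k+1}\Rm|\leq Ct^{-1/2}$ on each $[0,T]\subset[0,T_{\max})$. In coordinates this becomes
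\begin{equation}\label{eqn:shi}
\|g(t)\|_{k+1}+\|g(t)^{-1}\|_{k+1}+t^{1/2}\|\Rc(g(t))\|_{k+1}\leq C,\qquad 0\leq t\leq T.
\end{equation}
Indeed, the metrics $g(t)$ are uniformly equivalent. If $1\leq j\leq k+1$ and the derivatives of $g$ of order less than $j$ are bounded, then $|\del_t\del^jg|=2|\del^j\Rc|\leq C(t^{-1/2}+|\del^jg|)$, so $\del^jg$ is bounded as well. It follows from \eqref{eqn:shi} that $t\mapsto g(t)$ is continuous in $\holder^{k,\alpha}$. The constant in \eqref{eqn:shi} depends on the solution, and its value will matter only for $g_0(t)$.

We next transfer \eqref{eqn:schauder} to $M$.

\begin{lemma}\label{lem:schauder}
Let $g(t)$, $0\leq t\leq T\leq\tau$, be a smooth family of metrics with $\|g\|_{k,\alpha}+\|g^{-1}\|_{k,\alpha}\leq\Lambda$, and let $\Delta=g^{pq}\nabla_p\nabla_q$. Suppose that $u(t)$ is a smooth family of $2$-tensors, bounded in $\holder^{k,\alpha}$, and that for some constant $F\geq0$,
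\[
\|(\del_t-\Delta)u\|_{k-2,\alpha}\leq\Lambda\|u\|_{k-1,\alpha}+F\quad\text{on }[0,T].
\]
Then $\|u(t)\|_{k,\alpha}\leq C(\|u(0)\|_{k,\alpha}+F)$ on $[0,T]$, where $C$ depends only on $\Lambda,g_0,\tau,k,\alpha$.
\end{lemma}

\begin{proof}
In each chart, $\Delta-g^{pq}\del_p\del_q$ is a first order operator with coefficients bounded in $\holder^{k-2,\alpha}$. Take a cutoff $\chi$ which equals $1$ on $B_{r_0}$ and is supported in $B_{3r_0/2}$. Extend $g^{pq}$ from the latter ball to $\mathbb R^n$ by patching it to $\delta^{pq}$, and apply \eqref{eqn:schauder} to $\chi\,\del^\gamma u_{ij}$ for $|\gamma|\leq k-2$. The commutators contain at most $k-1$ derivatives of $u$, so $U(t)=\sup_{[0,t]}\|u\|_{k,\alpha}$ satisfies
\[
U(t)\leq C\Big(U(0)+F+\sup_{[0,t]}\|u\|_{k-1,\alpha}\Big).
\]
By \eqref{eqn:interp} we may replace the last norm by $\|u\|_0$. Since $\|\del_tu\|_0\leq C(U+F)$, we obtain $U(t)\leq C\big(U(0)+F+\int_0^tU\big)$, and Gronwall's inequality applies.
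\end{proof}

\subsection{The difference of two Ricci flows}
Let $g(t)$ and $\gtil(t)$ be smooth Ricci flows. We mark with a tilde the quantities belonging to $\gtil$, and raise and lower indices with $g$. Set
\[
h=g-\gtil,\qquad
A^l_{ij}=\Gamma^l_{ij}-\Gamtil^l_{ij}=\tfrac12g^{lm}\big(\nabtil_ih_{jm}+\nabtil_jh_{im}-\nabtil_mh_{ij}\big),\qquad
W^l=g^{ij}A^l_{ij}.
\]
With $*$ denoting a sum of contractions, Kotschwar's system \cite[Sections 2 and 3]{Kot} reads
\begin{align}
\del_th_{ij}&=g^{pq}\nabtil_p\nabtil_qh_{ij}-\nabtil_iW_j-\nabtil_jW_i+Q_{ij},\label{eqn:h}\\
\del_tW^l&=2R^{ij}A^l_{ij}-(g^{ij}-\gtil^{ij})\,\del_t\Gamtil^l_{ij},\label{eqn:W}
\end{align}
where $Q=g^{-1}*\widetilde{\Rm}*h+g^{-1}*g^{-1}*\nabtil h*\nabtil h$.

Both equations are quickly derived. The first is DeTurck's computation \cite{DeT}. Since $R_{ij}-\widetilde R_{ij}=\nabtil_pA^p_{ij}-\nabtil_iA^p_{pj}+A*A$, we have
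\[
\del_th_{ij}=g^{pq}\big(\nabtil_p\nabtil_qh_{ij}-\nabtil_p\nabtil_ih_{jq}-\nabtil_p\nabtil_jh_{iq}+\nabtil_i\nabtil_jh_{pq}\big)
\]
up to terms of the form $Q$. Commuting derivatives and using $W_j=g^{pq}(\nabtil_ph_{jq}-\frac12\nabtil_jh_{pq})$ gives \eqref{eqn:h}. For the second, recall that
\begin{equation}\label{eqn:Gamma}
\del_t\Gamma^l_{ij}=-g^{lm}(\nabla_iR_{jm}+\nabla_jR_{im}-\nabla_mR_{ij}).
\end{equation}
The contracted Bianchi identity says exactly that $g^{ij}\del_t\Gamma^l_{ij}=0$, and likewise $\gtil^{ij}\del_t\Gamtil^l_{ij}=0$. Together with $\del_tg^{ij}=2R^{ij}$, this gives \eqref{eqn:W}.

Now take $\gtil(t)=g_0(t)$. Fix $\vep\in(0,1)$ so small that $g_0(t)+u\geq\frac12g_0(t)$ for all $t\leq\tau$ and all symmetric $u$ with $\|u\|_0\leq\vep$.

\begin{prop}[A priori estimate]\label{prop:apriori}
There is $C_0\geq1$, depending only on $g_0,\tau,k,\alpha$, such that the following holds. Let $g(t)$ be the flow of a regular metric, let $T\leq\tau$ be less than its maximal time, and suppose that $h=g(t)-g_0(t)$ satisfies $\|h\|_{k,\alpha}\leq\vep$ on $[0,T]$. Then for $0<t\leq T$,
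\begin{equation}\label{eqn:apriori}
\|\Rc(g(t))\|_{k-1,\alpha}\leq C_0\,t^{-1/2},\qquad\|h(t)\|_{k,\alpha}\leq C_0\|h(0)\|_{k,\alpha}.
\end{equation}
\end{prop}

\begin{proof}
All constants below depend only on $g_0,\tau,k,\alpha$. The hypothesis bounds $g$ and $g^{-1}$ in $\holder^{k,\alpha}$, and hence the curvature of $g$ in $\holder^{k-2,\alpha}$. By the evolution equation of the Ricci tensor,
\[
(\del_t-\Delta)(t\Rc)=\Rc+\,t\Rm*\Rc,
\]
and the right side is bounded in $\holder^{k-2,\alpha}$. Lemma \ref{lem:schauder} applies to $t\Rc$, whose norm is finite by \eqref{eqn:shi}, and gives $\|\Rc\|_{k,\alpha}\leq C/t$. The first estimate now follows from \eqref{eqn:interp}.

Next consider \eqref{eqn:W} in the $\holder^{k-1,\alpha}$ norm. The factors $A$ and $g^{-1}-\gtil^{-1}$ are bounded by $C\|h\|_{k,\alpha}$. Their coefficients are bounded by $Ct^{-1/2}$: for $R^{ij}$ we have just proved this, and for $\del_t\Gamtil$ it follows from \eqref{eqn:shi} and \eqref{eqn:Gamma} applied to $g_0(t)$. Integrating in time,
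\[
\|W(t)\|_{k-1,\alpha}\leq C\,\Phi(t),\qquad\text{where}\quad
\Phi(t)=\|h(0)\|_{k,\alpha}+\int_0^ts^{-1/2}\|h(s)\|_{k,\alpha}\,ds.
\]

Finally, $g^{pq}\nabtil_p\nabtil_q-\Delta$ is a first order operator with coefficients bounded in $\holder^{k-2,\alpha}$, and $\|Q\|_{k-2,\alpha}\leq C\|h\|_{k-1,\alpha}$. Hence \eqref{eqn:h} gives
\[
\|(\del_t-\Delta)h\|_{k-2,\alpha}\leq C\|h\|_{k-1,\alpha}+C\Phi.
\]
As $\Phi$ is nondecreasing, Lemma \ref{lem:schauder} on $[0,t]$ yields $\|h(t)\|_{k,\alpha}\leq C\Phi(t)$. In other words $\Phi'\leq Ct^{-1/2}\Phi$. Therefore $\Phi(t)\leq e^{2C\sqrt\tau}\|h(0)\|_{k,\alpha}$, which proves the second estimate.
\end{proof}

\subsection{Continuous dependence on the whole time interval}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $g_1$ is regular and that $\|g_1-g_0\|_{k,\alpha}\leq\vep/(2C_0)$. The function $\|g_1(t)-g_0(t)\|_{k,\alpha}$ is continuous on $[0,\tau]\cap[0,T_{\max}(g_1))$. It never reaches $\vep$, since at the first such time Proposition \ref{prop:apriori} would bound it by $\vep/2$. So the curvature of $g_1(t)$ stays bounded, $T_{\max}(g_1)>\tau$, and \eqref{eqn:apriori} holds up to time $\tau$.

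For general $g_1$, mollify $g_1-g_0$ in the charts, using a uniformly locally finite partition of unity with uniformly bounded derivatives up to order $k+2$. This produces smooth tensors $g^{(m)}$ which converge uniformly to $g_1$, each have finite $\holder^{k+2}$ norm, and satisfy
\[
\|g^{(m)}-g_0\|_{k,\alpha}\leq C_1\|g_1-g_0\|_{k,\alpha},\qquad C_1=C_1(g_0,k,\alpha).
\]
Set $C_{\mathrm{fin}}=C_0C_1$ and $C_{\mathrm{init}}=\vep/(2C_{\mathrm{fin}})$. Then the $g^{(m)}$ are regular metrics to which the first case applies. Their flows are uniformly bounded in $\holder^{k,\alpha}$ and uniformly Lipschitz in $t$ with values in $\holder^0$. By interpolation and the Arzel\`a--Ascoli theorem, a subsequence converges, with $k$ space derivatives, locally uniformly on $M\times[0,\tau]$. The limit $g_1(t)$ is a bounded curvature Ricci flow starting at $g_1$. It inherits from \eqref{eqn:apriori} the estimate of the theorem, as well as $\|\Rc(g_1(t))\|_{1,\alpha}\leq Ct^{-1/2}$.

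By Lemma \ref{lem:unique} below, every bounded curvature flow starting at $g_1$ agrees with $g_1(t)$ while both are defined. In particular, if $g_1$ is smooth, then $g_1(t)$ is Shi's solution and $T_{\max}(g_1)>\tau$.
\end{proof}

Uniqueness of smooth bounded curvature flows is the theorem of Chen and Zhu \cite{CZ}. Since our flows need not be smooth, we include the energy argument of \cite{Kot} in the form just used.

\begin{lemma}\label{lem:unique}
Let $g(t)$ and $\gtil(t)$ be bounded curvature Ricci flows on $[0,T]$ with the same initial metric, which is uniformly equivalent to $g_0$. Suppose that $\nabtil\widetilde{\Rc}$ is continuous for $t>0$ and bounded by $Ct^{-1/2}$. Then $g=\gtil$.
\end{lemma}

\begin{proof}
Equation \eqref{eqn:h} involves only two derivatives of the metrics, so it remains valid. For a $\holder^2$ metric the contracted Bianchi identity holds in distributions, by mollification. Hence so does \eqref{eqn:W}, and it holds classically for $t>0$ because its right side is continuous.

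The curvature bounds make all the metrics uniformly equivalent to $g_0$ and give $|h|\leq Ct$. By \eqref{eqn:W}, $|\del_tW|\leq C(|\nabtil h|+t^{-1/2}|h|)$. For a compactly supported Lipschitz function $\eta\geq0$, put $\mathcal E=\int\eta^2(|h|^2+|W|^2)$, using the norms and measure of $\gtil(t)$. Integrating by parts in the first three terms on the right of \eqref{eqn:h}, we find for some $c>0$ that
\[
\mathcal E'\leq Ct^{-1/2}\mathcal E+\int\Big[(Ct-c)\,\eta^2|\nabtil h|^2+C\eta^2|W||\nabtil h|+C\eta|d\eta||h|\big(|\nabtil h|+|W|\big)\Big].
\]
For $t\leq t_1=\min(T,c/2C)$, the Cauchy--Schwarz inequality gives $\mathcal E'\leq Ct^{-1/2}\mathcal E+C\int|d\eta|^2|h|^2$.

Let $r$ be the $g_0$-distance from a point, and take $\eta=\max(e^{-\beta r}-e^{-\beta L},0)$. Then $|d\eta|\leq C\beta(\eta+e^{-\beta L})$ on $\{r<L\}$, and $\eta$ vanishes elsewhere. Since $\mathcal E(0)=0$, Gronwall's inequality gives $\mathcal E\leq C_\beta e^{-2\beta L}\vol\{r<L\}$. Volumes of balls grow at most exponentially, so for large fixed $\beta$ the right side tends to zero as $L\to\infty$. Thus $h=0$ on $[0,t_1]$. The argument can be restarted with the same step $t_1$, and so $h=0$ on $[0,T]$.
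\end{proof}

\section{An application to asymptotically hyperbolic metrics}
We now deduce the convergence stability theorem of \cite[Section 3]{BGIM}. As there, the idea is to follow a convergent trajectory until it enters a region where stability is known.

Let $n\geq3$, let $\rho=(1-|z|^2)/2$ on the unit ball $B^n$, and let $g_h=\rho^{-2}|dz|^2$. A metric $g$ is asymptotically hyperbolic (AH) if $\rho^2g$ extends to a smooth metric on the closed ball and the sectional curvatures of $g$ tend to $-1$ at the boundary. Such a metric has bounded geometry of all orders, and its H\"older norms are equivalent to those of $g_h$. Write $\holder^{k,\alpha}_\mu=\rho^\mu\holder^{k,\alpha}$. The normalized flow
\begin{equation}\label{eqn:NRF}
\del_tg=-2E,\qquad E=\Rc(g)+(n-1)g,
\end{equation}
differs from Ricci flow by a fixed rescaling of the metric and of time, so Theorem \ref{thm:main} applies to it. We say that a solution converges to $g_h$ if there are diffeomorphisms $\Psi_t$ such that $\Psi_t$ converges and $\Psi_t^*g(t)\to g_h$, both smoothly on compact sets. We quote two results.

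\begin{enumerate}
\item[(a)] (Bahuaud and Woolgar \cite[Theorem 1.2]{BW}.) Let $g_\star$ be a rotationally symmetric AH metric whose sectional curvature is negative on planes tangent to the orbits. Then its normalized flow exists for all time, and its sectional curvatures differ from $-1$ by at most $Ce^{-ct}$, for some $C,c>0$.
\item[(b)] (Bamler \cite[Theorem 1.2]{Bam}.) There is $\vep_1>0$ with the following property. Let $\bar g$ be isometric to $g_h$ and let $r$ be the $\bar g$-distance from a point. If $g$ is smooth and $|g-\bar g|_{\bar g}<\vep_1/(1+r)$, then the normalized flow of $g$ exists for all time and converges to $g_h$.
\end{enumerate}

\begin{theorem}\label{thm:AH}
Let $g_\star$ be as in \textup{(a)}, with $g_\star-g_h\in\holder^{k,\alpha}_\mu$ for some $\mu\in(0,n-1)$. For sufficiently small $\delta>0$, every AH metric $g_1$ with $\|g_1-g_\star\|_{\holder^{k,\alpha}_\mu}<\delta$ has a normalized Ricci flow which is defined for all $t\geq0$ and converges to $g_h$.
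\end{theorem}

\begin{proof}
We first observe that spatial decay persists. Let $g(t)$ be a smooth solution of \eqref{eqn:NRF} with $\|g\|_2+\|g^{-1}\|_2\leq\Lambda$, and suppose that $|E|\leq\Lambda\rho^\mu$ at $t=0$. We have $\del_tE=\Delta E+\Rm*E-2(n-1)E$, so $(\del_t-\Delta)|E|^2\leq C|E|^2$. Also $|\Delta\rho^{2\mu}|\leq C\rho^{2\mu}$. The maximum principle for bounded subsolutions therefore gives
\begin{equation}\label{eqn:decay}
|E|\leq\Lambda e^{Ct}\rho^\mu,\qquad C=C(n,\mu,\Lambda).
\end{equation}

By (a), Shi's estimates and interpolation, the tensor $E_\star$ of $g_\star(t)$ and each of its covariant derivatives decay exponentially in $t$. Hence $g_\star(t)$ converges in every $\holder^j$ to a metric $\bar g$ of curvature $-1$ which is uniformly equivalent to $g_h$. Being complete and simply connected, $(B^n,\bar g)$ is isometric to $(B^n,g_h)$. Since $E(g_h)=0$, the bound \eqref{eqn:decay} applies to $g_\star(t)$ for all $t\geq0$. A suitable weighted geometric mean of \eqref{eqn:decay} and $|E_\star|\leq Ce^{-ct}$ gives $|E_\star|\leq Ce^{-ct/2}\rho^\nu$ for some $\nu\in(0,\mu/2]$. Integrating from any time $T$ to infinity,
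\[
|g_\star(T)-\bar g|\leq Ce^{-cT/2}\rho^\nu.
\]

If $\delta$ is small, depending on $T$, Theorem \ref{thm:main} shows that $g_1(t)$ exists on $[0,T]$ with $\|g_1(t)-g_\star(t)\|_{k,\alpha}\leq C_T\delta$. Thus \eqref{eqn:decay} applies to both flows on $[0,T]$, and integrating it gives $|g_1(T)-g_\star(T)|\leq C_T\rho^\mu$. The geometric mean of these two bounds is at most $C_T\delta^{1/2}\rho^\nu$. Finally, $\rho$ decays exponentially in the $\bar g$-distance $r$ from the origin, so
\[
|g_1(T)-\bar g|_{\bar g}\leq\frac{Ce^{-cT/2}+C_T\delta^{1/2}}{1+r}.
\]
Choose $T$ large and then $\delta$ small, so that the numerator is less than $\vep_1$. Then (b) applies to $g_1(T)$.
\end{proof}

\end{document}
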